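\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\rest}{{\upharpoonright}}
\def\qedref#1{$\square_{\ref{#1}}$}

\title{Dear lambda, without scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garti and Shelah that $\mathfrak{u}_\lambda<\mathfrak{d}_\lambda$ is consistent at a strong limit singular cardinal, with any cofinality and an arbitrarily large gap. Over an indestructible supercompact cardinal, Cohen forcing followed by Prikry or Magidor forcing suffices.
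\end{abstract}

\maketitle

\section{Introduction}

Three cardinal characteristics appear in this note.

\begin{definition}
\label{defchar} Reaping, ultrafilter and dominating numbers. \newline
Fix an infinite cardinal $\lambda$.
\begin{enumerate}
\item [$(\aleph)$] $\mathfrak{r}_\lambda$ is the least size of a family $\mathcal{R}\subseteq[\lambda]^\lambda$ such that no $S\subseteq\lambda$ satisfies $|B\cap S|=|B\setminus S|=\lambda$ for all $B\in\mathcal{R}$.
\item [$(\beth)$] $\mathfrak{u}_\lambda$ is the least size of a base of a uniform ultrafilter over $\lambda$. Here a base is a subfamily with a member inside each set of the ultrafilter.
\item [$(\gimel)$] $\mathfrak{d}_\lambda$ is the least size of a cofinal subset of $({}^\lambda\lambda,\leq^*)$, where $f\leq^* g$ means that $|\{\beta:f(\beta)>g(\beta)\}|<\lambda$.
\end{enumerate}
\end{definition}

One always has $\lambda<\mathfrak{r}_\lambda\leq\mathfrak{u}_\lambda$. The second inequality holds because a base satisfies the requirement in $(\aleph)$. For the first, given at most $\lambda$ sets of size $\lambda$, list each of them $\lambda$ times in a sequence of length $\lambda$. Pick two new points from each term in turn, and put exactly one of the two into $S$.

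For regular $\lambda>\beth_\omega$ we have $\mathfrak{d}_\lambda\leq\mathfrak{r}_\lambda$, by Raghavan and Shelah \cite{RS}. Garti and Shelah \cite[Theorem 3.5]{dear} showed that singular cardinals behave differently. From a supercompact cardinal they obtained a strong limit singular $\lambda$, of any prescribed cofinality, at which $\mathfrak{d}_\lambda$ is as far above $\mathfrak{u}_\lambda$ as one wishes. Their proof controls the true cofinalities of four products of regular cardinals.

The simplest proof known to us combines two other results. One is Shelah's later theorem \cite{Sh} that $\mathfrak{d}_\lambda=2^\lambda$ at every strong limit singular cardinal, which also follows from Hayashi's inequality $\cf([\lambda]^{\cf(\lambda)},\subseteq)\leq\mathfrak{d}_\lambda$ in \cite{Hay}. The other is the consistency of $\mathfrak{u}_\lambda=\lambda^+$ with large $2^\lambda$, proved in \cite{GSu}, and most of the work lies there. It needs measurable cardinals $\lambda_i$ converging to $\lambda$ such that $2^{\lambda_i}=\lambda_i^+$ and both $\prod_i\lambda_i$ and $\prod_i\lambda_i^+$ carry scales of length $\lambda^+$. These come from the iteration adding dominating functions in \cite{GSpol}, where the details are given for countable cofinality. Scales on such products can also be obtained by a pcf analysis of extender-based Prikry forcing \cite{GMS} or extender-based Radin forcing \cite{CM}.

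We shall force $\mathfrak{u}_\lambda=\lambda^+$ with $\mathfrak{d}_\lambda=2^\lambda$ arbitrarily large without the dominating iteration, extenders, pcf theory or any instance of GCH. One argument covers all cofinalities. The point is that there is no need to add dominating functions. Plain Cohen functions dominate modulo a normal measure, provided that the measure is chosen afterwards. Beyond textbook material, we quote only Laver's indestructibility theorem and the basic properties of Prikry and Magidor forcing. Section 2 proves $\mathfrak{d}_\lambda=2^\lambda$ by counting, and Section 3 builds the model.

Several ideas are borrowed. Making Cohen reals cofinal in an ultrapower of $\omega$ goes back to Canjar \cite{Can} and Roitman \cite{Roi}. Altering a few values of a Cohen generic before lifting an embedding is a device of Woodin, see \cite{Cum}. The final ultrafilter is a sum of measures, as in \cite{GSu}, and Lemma \ref{lemconst} is a variant of the usual bounding lemma for Prikry and Magidor forcing, for which see \cite{Tsu}.

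We write $q\leq p$ when $q$ is the stronger condition. A sequence $(U_i:i<\theta)$ of normal measures is Mitchell increasing if $U_i\in\Ult(V,U_k)$ whenever $i<k$. The reader may consult \cite{Cum} for lifting embeddings and \cite{Git} for Prikry-type forcing.

\section{Domination}

The following statement is due to Shelah \cite{Sh}. The proof uses the coordinates of Hausdorff's independent family. Bounding the number of functions below a given one is also the method of \cite[Section 3]{Hay}, which builds on Jech and Prikry \cite{JP}.

\begin{theorem}
\label{thmd} The dominating number is maximal. \newline
If $\lambda$ is a strong limit singular cardinal then $\mathfrak{d}_\lambda=2^\lambda$.
\end{theorem}

\par\noindent\emph{Proof}. \newline
Fix a cofinal set $L\subseteq\lambda$ of size $\theta=\cf(\lambda)$. Let $T$ be the set of pairs $(\alpha,\varphi)$ with $\alpha\in L$ and $\varphi:\mathcal{P}(\alpha)\rightarrow L$. Since $\lambda$ is strong limit, $|\lambda\times T|=\lambda$, so we may compute $\mathfrak{d}_\lambda$ with functions from $\lambda\times T$ into $\lambda$. For $A\subseteq\lambda$ define
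$$
f_A(\xi,\alpha,\varphi)=\varphi(A\cap\alpha).
$$
Given $g:\lambda\times T\rightarrow\lambda$ and $\xi<\lambda$, let $\mathcal{A}_{g,\xi}$ consist of those $A$ for which $f_A\leq g$ at every point of the row $\{\xi\}\times T$.

For each $\alpha\in L$ there are fewer than $\theta$ traces $A\cap\alpha$ with $A\in\mathcal{A}_{g,\xi}$. Otherwise some $\varphi$ maps these traces onto $L$, and then $g(\xi,\alpha,\varphi)<\lambda$ bounds $L$. A set is determined by its traces, so $|\mathcal{A}_{g,\xi}|\leq\theta^\theta<\lambda$.

If $f_A\leq^* g$ then some row has no exceptional point, so $A\in\mathcal{A}_{g,\xi}$ for some $\xi$. Thus a single $g$ dominates $f_A$ for at most $\lambda$ sets $A$. It follows that $2^\lambda\leq\mathfrak{d}_\lambda\cdot\lambda$, whence $\mathfrak{d}_\lambda=2^\lambda$.

\hfill \qedref{thmd}

\section{A small base}

Let $\lambda$ be supercompact and let $\theta<\lambda$ be an infinite regular cardinal. For each $\alpha<\lambda$ fix a measurable cardinal $\mu_\alpha$ with $\alpha<\mu_\alpha<\lambda$ and a $\mu_\alpha$-complete uniform ultrafilter $W_\alpha$ over $\mu_\alpha$. Write $\Pi$ for $\prod_{\alpha<\lambda}W_\alpha$, computed in the model under discussion.

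\begin{definition}
\label{defcoin} Coinitial families. \newline
Let $F$ be a filter over $\lambda$. A family $\mathcal{C}\subseteq\Pi$ is coinitial modulo $F$ iff for every $f\in\Pi$ there is $c\in\mathcal{C}$ such that $\{\alpha:c(\alpha)\subseteq f(\alpha)\}\in F$.
\end{definition}

We first obtain a coinitial family of size $\lambda^+$, and then turn it into a base by making $\lambda$ singular.

Let $\mathbb{Q}$ be the set of partial functions from $\lambda^+\times\lambda$ into $V_\lambda$ of size less than $\lambda$, ordered by reverse inclusion. As $|V_\lambda|=\lambda$, this is the forcing which adds $\lambda^+$ Cohen subsets to $\lambda$. It is $\lambda^+$-cc and $<\lambda$-directed closed. In particular it changes neither $V_\lambda$ nor the definition of $\mathbb{Q}$, and each $W_\alpha$ keeps its properties. We identify a generic set $G$ with its union $G:\lambda^+\times\lambda\rightarrow V_\lambda$, and we put $G_\xi=G\rest(\xi\times\lambda)$.

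\begin{lemma}
\label{lemmeasure} Choosing the measure. \newline
Let $G$ be $\mathbb{Q}$-generic over $V$, and assume that $\lambda$ is supercompact in $V[G]$. In $V[G]$, for every $Y\subseteq\lambda\times\mathcal{P}(\lambda)$ there is a normal measure $U$ over $\lambda$ such that:
\begin{enumerate}
\item [$(a)$] If $0<\xi<\lambda^+$ and $f\in\Pi\cap V[G_\xi]$ then, for $U$-almost all $\alpha$, we have $G(\xi,\alpha)\in W_\alpha$ and $G(\xi,\alpha)\subseteq f(\alpha)$.
\item [$(b)$] $Y\in\Ult(V[G],U)$.
\end{enumerate}
\end{lemma}

\par\noindent\emph{Proof}. \newline
The whole construction takes place in $V[G]$. Take an ultrapower embedding $j:V[G]\rightarrow M$ with critical point $\lambda$ such that $j(\lambda)>2^\lambda$ and $M$ is closed under $2^\lambda$-sequences. As usual, $j$ restricts to an elementary embedding of $V$ into $N=\bigcup_{x\in V}j(x)$, and $M=N[j(G)]$ with $j(G)$ generic for $j(\mathbb{Q})$ over $N$.

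Suppose that $h$ maps an ordinal $\leq\lambda^+$ into $j(V_\lambda)$. Let $G^h$ agree with $j(G)$, except that
$$
G^h(j(\xi),\lambda)=h(\xi)\quad\text{for all }\xi\in\dom(h).
$$
The new values form a function which lies in $M$ and has size at most $\lambda^+<j(\lambda)$ there. Hence they form a condition in $j(\mathbb{Q})$, and so do the old values. Transposing the old and the new value at each of these places is therefore an automorphism of $j(\mathbb{Q})$ which belongs to $N$. Consequently $G^h$ is generic over $N$ and $N[G^h]=M$.

If $p\in G$ then $j(p)$ is the pointwise image of $p$, so its domain contains no pair with second coordinate $\lambda$. Thus $j(p)\subseteq G^h$, and $j\rest V$ lifts to an elementary embedding
$$
j_h:V[G]\rightarrow M,\qquad j_h(\tau^G)=j(\tau)^{G^h},
$$
with $j_h(G)=G^h$. For $\xi\in\dom(h)$ the functions $G^h$ and $G^{h\rest\xi}$ agree on $j(\xi)\times j(\lambda)$, and so
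\begin{equation}
j_h(x)=j_{h\rest\xi}(x)\quad\text{for all }x\in V[G_\xi]. \tag{$*$}
\end{equation}

Let $W\subseteq j(V_\lambda)$ be the $\lambda$th term of $j((W_\alpha:\alpha<\lambda))$. Every $j_h$ extends $j\rest V$, so $j_h(f)(\lambda)\in W$ for all $f\in\Pi$. In $M$, the ultrafilter $W$ is $\mu$-complete for a measurable cardinal $\mu>\lambda$, and necessarily $\mu>2^\lambda$. By the closure of $M$, the intersection of any $2^\lambda$ members of $W$ is in $W$. Since $|\Pi|\leq 2^\lambda$ and $Y\in j(V_\lambda)$, we can define $h:\lambda^+\rightarrow j(V_\lambda)$ by the recursion
$$
h(0)=Y,\qquad h(\xi)=\bigcap\{j_{h\rest\xi}(f)(\lambda):f\in\Pi\cap V[G_\xi]\}\in W\quad(\xi>0).
$$
Let $U=\{A\subseteq\lambda:\lambda\in j_h(A)\}$, the normal measure derived from $j_h$.

For $\xi$ and $f$ as in $(a)$, the set $j_h(G)(j(\xi),\lambda)=h(\xi)$ belongs to $W$, and by $(*)$ it is contained in $j_h(f)(\lambda)$. This is exactly $(a)$.

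For $(b)$, consider the factor embedding $\sigma:\Ult(V[G],U)\rightarrow M$ given by $\sigma([g])=j_h(g)(\lambda)$. It fixes the ordinals $\leq\lambda$, and hence every member of $\lambda\times\mathcal{P}(\lambda)$. If $Y'=[\alpha\mapsto G(0,\alpha)]$ then $\sigma(Y')=h(0)=Y$. By elementarity $Y'\subseteq\lambda\times\mathcal{P}(\lambda)$, so $Y'=Y$.

\hfill \qedref{lemmeasure}

\begin{claim}
\label{clmcoin} In the above model $V[G]$ there are a Mitchell increasing sequence $(U_i:i<\theta)$ of normal measures over $\lambda$ and a family $\mathcal{C}\subseteq\Pi$ of size at most $\lambda^+$ which is coinitial modulo $\bigcap_{i<\theta}U_i$.
\end{claim}

\par\noindent\emph{Proof}. \newline
By recursion on $k<\theta$, obtain $U_k$ from Lemma \ref{lemmeasure} applied to the set $Y=\{(i,A):i<k,\ A\in U_i\}$. The sequence is Mitchell increasing by $(b)$. Let $c_\xi(\alpha)=G(\xi,\alpha)$ if this set is in $W_\alpha$, and let $c_\xi(\alpha)=\mu_\alpha$ otherwise. Each $f\in\Pi$ is a subset of $V_\lambda$, so by the chain condition it belongs to $V[G_\xi]$ for some $0<\xi<\lambda^+$. By $(a)$, the set $\{\alpha:c_\xi(\alpha)\subseteq f(\alpha)\}$ is in every $U_i$. So $\mathcal{C}=\{c_\xi:\xi<\lambda^+\}$ works.

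\hfill \qedref{clmcoin}

We recall what is needed about the Magidor forcing $\mathbb{M}$ of a Mitchell increasing sequence $(U_i:i<\theta)$, in its original form \cite{Mag}. A summary appears in \cite[Section 4]{Tsu}. A condition has a \emph{stem} $a$, a finite increasing partial function from $\theta$ into the interval $(\theta,\lambda)$, and a set $A_k$ of candidates for each $k\in\theta\setminus\dom(a)$. If $k$ is above $\dom(a)$ then $A_k\in U_k$. Otherwise, with $i$ the least member of $\dom(a)$ above $k$, the set $A_k$ belongs to a normal measure $u^i_k(a(i))$ over $a(i)$, where $u^i_k$ is a fixed function representing $U_k$ modulo $U_i$. Conditions are extended by shrinking the sets and by moving candidates into the stem.

The \emph{lower part} of a condition consists of $a$ and the sets $A_k$ for $k<\max\dom(a)$. The condition, or its lower part, \emph{ends at} $(i,\alpha)$ if $i=\max\dom(a)$ and $\alpha=a(i)$. When $\theta=\omega$ we let $\mathbb{M}$ be Prikry forcing with $U_0$ (see \cite{Git}), and the lower part is just the stem.

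\begin{fact}
\label{factm} Prikry and Magidor forcing.
\begin{enumerate}
\item [$(a)$] $\mathbb{M}$ is $\lambda^+$-cc of size $2^\lambda$, preserves cardinals and adds no subset of $\theta$. It makes $\lambda$ a strong limit cardinal of cofinality $\theta$, and the union of the generic stems is an increasing sequence $(\lambda_i:i<\theta)$ cofinal in $\lambda$.
\item [$(b)$] Given a condition and a statement, some extension with the same stem decides the statement.
\item [$(c)$] For each $\alpha<\lambda$, at most $2^{|\alpha|}$ lower parts end at a pair of the form $(i,\alpha)$.
\item [$(d)$] Fewer than $\lambda$ conditions with the same lower part have a common extension.
\item [$(e)$] If $E\in\bigcap_{k<\theta}U_k$ and $i<\theta$ lies above the domain of the stem of $p$, then some extension of $p$ ends at $(i,\alpha)$ with $\alpha\in E$.
\end{enumerate}
\end{fact}

Items $(a)$ and $(b)$ are the classical theorems of Prikry and Magidor. The rest can be read off the definition: $(c)$ is a count, $(d)$ is the $\lambda$-completeness of the measures, and $(e)$ holds because $k<i$ and $A_k\in U_k$ imply $A_k\cap\alpha\in u^i_k(\alpha)$ for $U_i$-almost all $\alpha$.

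\begin{lemma}
\label{lemconst} Homogeneous sets. \newline
Assume that $\mathcal{C}\subseteq\Pi$ is coinitial modulo $\bigcap_{i<\theta}U_i$, and let $\dot{x}$ be an $\mathbb{M}$-name for a function from $\lambda$ into $2$. Then for some $c\in\mathcal{C}$ it is forced that $\dot{x}$ is constant on $c(\lambda_i)$ for each sufficiently large $i<\theta$.
\end{lemma}

\par\noindent\emph{Proof}. \newline
For a lower part $s$ and $\varepsilon<2$ let
$$
X_{s,\varepsilon}=\{\beta<\lambda:\text{some condition with lower part $s$ forces }\dot{x}(\beta)=\varepsilon\}.
$$
Since $2^{|\alpha|}<\mu_\alpha$, Fact \ref{factm}$(c)$ lets us choose $f(\alpha)\in W_\alpha$ which is contained in or disjoint from $X_{s,\varepsilon}$ whenever $\varepsilon<2$ and $s$ ends at some $(i,\alpha)$. Choose $c\in\mathcal{C}$ such that $E=\{\alpha:c(\alpha)\subseteq f(\alpha)\}$ belongs to every $U_i$.

Suppose that $c$ fails. As no subset of $\theta$ is added, there are a condition $p$ and an unbounded $b\subseteq\theta$ in the ground model such that, for every $i\in b$, $p$ forces that $\dot{x}$ is not constant on $c(\lambda_i)$. By $(e)$, some $q\leq p$ ends at $(i,\alpha)$ with $i\in b$ and $\alpha\in E$. Pick one point $\beta_0\in c(\alpha)$. By $(b)$ we may assume that $q$ forces $\dot{x}(\beta_0)=\varepsilon$ for some $\varepsilon<2$. Let $s$ be the lower part of $q$.

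Now $\beta_0\in f(\alpha)\cap X_{s,\varepsilon}$, and therefore $c(\alpha)\subseteq f(\alpha)\subseteq X_{s,\varepsilon}$. For every $\beta\in c(\alpha)$ take a condition $q_\beta$ with lower part $s$ which forces $\dot{x}(\beta)=\varepsilon$. Since $\mu_\alpha<\lambda$, item $(d)$ gives a common extension of $q$ and all the $q_\beta$. It forces that $\lambda_i=\alpha$ and that $\dot{x}$ is constant on $c(\alpha)$, contrary to $i\in b$.

\hfill \qedref{lemconst}

All the pieces of the main theorem are now in place.

\begin{theorem}
\label{thmmain} Small $\mathfrak{u}_\lambda$ and large $\mathfrak{d}_\lambda$. \newline
Let $\lambda$ be supercompact, let $\theta<\lambda$ be an infinite regular cardinal, and let $\chi>\lambda$ satisfy $\chi^\lambda=\chi$. There is a forcing extension, preserving all cardinals $\geq\lambda$, in which $\lambda$ is a strong limit cardinal of cofinality $\theta$ and
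$$
\mathfrak{r}_\lambda=\mathfrak{u}_\lambda=\lambda^+,\qquad\mathfrak{d}_\lambda=2^\lambda=\chi.
$$
In particular, for any cardinals $\kappa_1>\kappa_0>\lambda$, the choice $\chi=\kappa_1^\lambda$ gives $\lambda<\mathfrak{u}_\lambda\leq\kappa_0<\kappa_1\leq\mathfrak{d}_\lambda\leq 2^\lambda$.
\end{theorem}

\par\noindent\emph{Proof}. \newline
By Laver \cite{Lav}, there is a $\lambda$-cc forcing of size $\lambda$ after which $\lambda$ is supercompact and stays so under every $<\lambda$-directed closed forcing. Perform this preparation, starting above $\theta$ so that $\theta$ remains regular. Then add $\chi$ Cohen subsets to $\lambda$, call the resulting model $V$, and fix the $W_\alpha$ there. Let $G$ be $\mathbb{Q}$-generic over $V$. The two Cohen steps together are $<\lambda$-directed closed, so $\lambda$ is supercompact in $V[G]$. Take $(U_i:i<\theta)$ and $\mathcal{C}$ from Claim \ref{clmcoin}, and force with $\mathbb{M}$ over $V[G]$.

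Every step is $\lambda^+$-cc of size at most $\chi$. Hence the cardinals above $\lambda$ survive, and counting names gives $2^\lambda=\chi$ in the final model, where we now work. By Fact \ref{factm}$(a)$, $\lambda$ is a strong limit cardinal of cofinality $\theta$. Theorem \ref{thmd} yields $\mathfrak{d}_\lambda=\chi$.

Fix a uniform ultrafilter $D$ over $\theta$ and set
$$
\mathcal{B}=\Big\{\bigcup_{i\in b}c(\lambda_i):c\in\mathcal{C},\ b\in D\Big\}.
$$
Then $|\mathcal{B}|\leq\lambda^+\cdot 2^\theta=\lambda^+$. A finite intersection of members of $\mathcal{B}$ includes a member of $W_{\lambda_i}$ for unboundedly many $i$. Such a member has size $\mu_{\lambda_i}>\lambda_i$, so the intersection has size $\lambda$. Thus $\mathcal{B}$ is contained in a uniform ultrafilter $\mathcal{U}$ over $\lambda$.

Let $X\in\mathcal{U}$. Lemma \ref{lemconst}, applied to a name for its characteristic function, gives $c\in\mathcal{C}$ such that for all large $i$ the set $c(\lambda_i)$ is contained in $X$ or disjoint from $X$. One of these alternatives holds on a set in $D$, so some member of $\mathcal{B}$ is contained in $X$ or disjoint from $X$. The latter is impossible, since $\mathcal{B}\subseteq\mathcal{U}$. Hence $\mathcal{B}$ is a base of $\mathcal{U}$, and $\lambda<\mathfrak{r}_\lambda\leq\mathfrak{u}_\lambda\leq\lambda^+$.

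\hfill \qedref{thmmain}

In \cite[Corollary 3.6]{dear} a singular value of $\mathfrak{d}_\lambda$ is obtained for $\cf(\lambda)=\omega$ by a separate construction. Here it is a special case.

\begin{corollary}
\label{corsing} If $\lambda$ is supercompact and $\theta<\lambda$ is an infinite regular cardinal, then in some forcing extension $\lambda$ is strong limit, $\cf(\lambda)=\theta$, and $\mathfrak{d}_\lambda$ is a singular cardinal above $\mathfrak{u}_\lambda$.
\end{corollary}

\par\noindent\emph{Proof}. \newline
Apply Theorem \ref{thmmain} to $\chi=\beth_{\lambda^+}$, a strong limit cardinal of cofinality $\lambda^+$.

\hfill \qedref{corsing}

\end{document}
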